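\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\tD}{\tilde{\Delta}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\RR}{\mathbb{R}}
\begin{document}
\title{On the completeness of the Weyl operators: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Alexakis' theorems that conformally invariant
differential operators on densities come from the ambient metric, as long as
their weight (or, for the leading terms, their degree) is bounded by the
dimension. We show that any formula for such an operator, evaluated on the
ambient metric with its coefficients unchanged, gives back the operator. To see
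this we add $m$ dimensions to the manifold, make one conformal change, and set
$m=0$.
\end{abstract}

\section{Introduction}

This note concerns the completeness problem for conformally invariant
differential operators acting on densities. Complete contractions in the
curvature of the Fefferman-Graham ambient metric $\tg$ and in the harmonic
extension $\tu$ of a density $f$ are conformally invariant, and their linear
combinations are called Weyl operators. Alexakis \cite[Theorems 1--3]{a} proved a
converse. Every invariant operator whose weight is bounded by the dimension $n$
is a Weyl operator, and in any weight the leading terms are those of a Weyl
operator if their degree is at most $n$. Extra restrictions are imposed when $n$
is even or the harmonic extension is obstructed. We give a new proof of all three
theorems, including these cases.

The proof rests on one identity. Write an invariant operator $L$, of weight
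bounded by $n$, as a linear combination of complete contractions. Evaluate the
same linear combination, with the same coefficients, in the ambient space. Then
\[
L_{\tg}(\tu)\big|_{t=1,\ \rho=0}=L_g(f).
\]
So the Weyl operator does not have to be constructed term by term: it is $L$
itself.

The reason is that the product of $\tg$ with a flat $\RR^{m-2}$ is conformal to
a metric $h$ on $M\times\RR^m$ that is invariant under the orthogonal group of
the second factor. The value of $L$ on the product is the left hand side above.
Its value on $h$ is a polynomial in $m$, whose constant term is the right hand
side. Finally, the failure of $L$ to be conformally invariant in dimension $n+m$
is divisible by $m$. We set $m=0$.

\medskip
{\it Outline of the paper:} Sections 2--4 contain definitions and recall the
ambient metric, and section 5 states the results. The identity is proven in
section 6. In section 7 we deduce the completeness theorems, with the help of an
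elementary lemma on traces that is proven in the appendix.

\medskip
{\it History of the problem and comparison with existing proofs:} The
completeness question goes back to \cite{fg1}. Invariants of densities in flat
space were treated in \cite{eg,beg}. Invariants of the curvature alone were
treated in \cite{beg,fg2}, by a jet isomorphism theorem and parabolic invariant
theory. For operators involving both the curvature and a density, the only
earlier proof of the three theorems known to us is that of \cite{a}. It consists
of three nested inductions, on the numbers of factors, of Schouten tensors and of
internal contractions. It needs the conformal variation of each kind of factor,
substitutes for the second Bianchi identity for the Weyl tensor, and the
non-vanishing of certain constants. None of this is used here. The proof of our
identity has no induction, does not use the Einstein equation, and is the same
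for all $n\ge3$ and all density weights. It also removes one hypothesis in even
dimensions. The supplementary Theorem 4 of \cite{a}, which adapts \cite{beg} to
degrees above the dimension, is a separate matter and is not treated here.

\medskip
{\it Origin of the ideas:} As in \cite{beg,a}, the dimension bound enters through
the principle that identities of low degree hold formally \cite{w,gi}. Lemma
\ref{formal} is a version of this principle; its borderline case also appears in
\cite{a}, and we include a direct proof. Polynomial dependence on the dimension
is used by Branson \cite{b} and in \cite[Section 7.3]{a}. Setting a number of
dimensions equal to zero is a device from physics \cite{dg,ps}. Our conformal
change is a variant of the classical one between $\RR^{n+m}\setminus\RR^n$ and
$H^{n+1}\times S^{m-1}$; for related constructions with Poincar\'e and ambient
metrics see \cite{cc,gl,ms}. We have not found the identity, or this way of
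proving completeness, in the literature.

\section{Formulation of the problem.}

Fix $n\ge3$ and $w\in\RR$. We write $R$, $Ric$ and $S$ for the Riemann, Ricci and
scalar curvatures, and $\Delta=\nabla^i\nabla_i$.

\begin{definition}
A {\it formula} of weight $-K$ and $f$-homogeneity $\kappa\ge0$ is a real linear
combination of complete contractions
\begin{equation}\label{contr}
contr(\nabla^{(q_1)}R\otimes\dots\otimes\nabla^{(q_s)}R\otimes
\nabla^{(p_1)}f\otimes\dots\otimes\nabla^{(p_\kappa)}f)
\end{equation}
with $\sum(q_i+2)+\sum p_i=K$. The {\it degree} of (\ref{contr}) is
$2s+\kappa^\sharp$, where $\kappa^\sharp$ is the number of $p_i$ that are
positive.
\end{definition}

Since all indices are paired, $K$ is even. By Weyl's first fundamental theorem
\cite{w,e}, every scalar operator that is polynomial in $g^{-1}$ and the jets of
$g$ and $f$, and is invariant under all isometries, is a sum of formulas. These
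are the intrinsic operators of \cite{a}.

\begin{definition}
A formula $L$ is {\it conformally invariant} if
\[
L_{\Omega^2g}(\Omega^wf)=\Omega^{\kappa w-K}L_g(f)
\]
on every Riemannian manifold of dimension $n$, for all smooth $f$ and $\Omega>0$.
\end{definition}

The extra restrictions of \cite{a} are phrased in terms of two numbers. An {\it
internal contraction} is a contracted pair of indices in the same factor.

\begin{definition}
For a factor with $\tau$ internal contractions, put $\beta=\gamma=p-\tau$ if it
is $\nabla^{(p)}f$, and $\gamma=q+2-\tau$ if it is $\nabla^{(q)}R$. Then
$\beta[L]$ and $\gamma[L]$ are the largest values of $\beta$ and $\gamma$ among
the factors in $L$ (or $0$ if there are none).
\end{definition}

\section{Notational conventions}

A formula can be evaluated in any dimension $N$ and any signature. We always do
so {\it without changing its coefficients}, even if they were written in terms of
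$n$. Its value is unchanged if we multiply the manifold by a flat factor on which
the functions do not depend, since $\nabla^{(q)}R$ and $\nabla^{(p)}f$ have no
components along that factor.

To treat all cases together we put
\[
\nu=\begin{cases}n/2& n\text{ even},\\ \infty& n\text{ odd},\end{cases}
\qquad
k=\begin{cases}w+n/2&\text{if this is a positive integer},\\
\infty&\text{otherwise}.\end{cases}
\]

\section{The ambient metric and the Weyl operators.}

Let $(M,g)$ be a Riemannian $n$-manifold and $f\in C^\infty(M)$. An {\it
extension} of $(g,f)$ is any smooth family $(g_\rho,f_\rho)$ of metrics and
functions on $M$, defined for $\rho$ near $0$, with $g_0=g$ and $f_0=f$. It
determines a metric and a function
\begin{equation}\label{amb}
\tg=2\,dt\,d(t\rho)+t^2g_\rho,\qquad \tu=t^wf_\rho
\end{equation}
near $\rho=0$ in $\RR_+\times M\times\RR$. Let $g^{(J)}$ and $f^{(J)}$ denote the
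$J$-th $\rho$-derivatives at $\rho=0$. The following two facts are needed even to
define the Weyl operators.

\medskip
(A) {\it The ambient metric} \cite[Theorem 2.9 and Chapter 3]{fg2}. One can
choose $g_\rho$ so that
\[
\widetilde{Ric}=O(\rho^{\nu-1}),\qquad \tilde S=O(\rho^{\nu}).
\]
(For even $n$ both follow from the condition $\widetilde{Ric}=O^+(\rho^{n/2-1})$
of \cite{fg2}.) The equations determine $g^{(J)}$ for $1\le J<\nu$, and also the
trace of $g^{(n/2)}$ if $n$ is even. These are universal expressions in the
curvature of $g$ that vanish when $g$ is flat. The other coefficients are free.

\medskip
(B) {\it The harmonic extension} \cite{gjms}. One can then choose $f_\rho$ so
that $\tD\tu=O(\rho^{k-1})$. Indeed, with $'=\partial_\rho$ and traces taken with
respect to $g_\rho$,
\begin{equation}\label{lap}
t^{2-w}\tD\tu=-2\rho f_\rho''+(2w+n-2-\rho\,{\rm tr}\,g_\rho')f_\rho'
+\Delta_{g_\rho}f_\rho+\tfrac w2({\rm tr}\,g_\rho')f_\rho .
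\end{equation}
For $J<k$ this determines $f^{(J)}$ recursively from the jets of $f$ and of
$g^{(0)},\dots,g^{(J)}$. The other coefficients are free.

\begin{definition}
An {\it ambient contraction} is a contraction (\ref{contr}) formed from a pair
$(\tg,\tu)$ as in (A), (B) and evaluated at $(1,x,0)$. A {\it Weyl operator} is a
linear combination of ambient contractions, each of which is independent of the
free coefficients and has $p<k$ in all its factors $\tn^{(p)}\tu$.
\end{definition}

\section{The completeness results.}

Our basic result needs neither (A) nor (B).

\begin{theorem}\label{lift}
Let $L$ be a conformally invariant formula of weight $-K$, with $K\le n+1$. Then
for every extension of $(g,f)$ and every $x\in M$,
\[
L_{\tg}(\tu)(1,x,0)=L_g(f)(x).
\]
\end{theorem}

For example, take $L=\Delta f-\frac{n-2}{4(n-1)}Sf$ and $w=1-\frac n2$. At
$(1,x,0)$ one has $\tD\tu=\Delta f-\frac{n-2}4({\rm tr}\,g^{(1)})f$ and
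$\tilde S=S-(n-1){\rm tr}\,g^{(1)}$, and the two traces cancel in $L_{\tg}(\tu)$.

\begin{theorem}\label{complete}
Let $L$ be a conformally invariant formula of weight $-K$, with $K\le n+1$ and
$\beta[L]<k$. Then $L$ is a Weyl operator.
\end{theorem}

The condition on $\beta$ is empty when $k=\infty$. Theorem \ref{complete}
contains Theorems 1 and 2 of \cite{a}, which assume $K\le n$ and, for even $n$,
also $\gamma[L]<n/2$.

\begin{theorem}\label{leading}
Let $L$ be a conformally invariant formula of any weight. Let $s$ be the least
number of curvature factors in its terms, and $L^s$ the sum of the terms with
exactly $s$ of them. Assume that the terms of $L^s$ have degree at most $n$, and
that $\beta[L^s]<k$ and $\gamma[L^s]<\nu$. Let $W$ be the sum of the terms of
$L^s$ without internal contractions, read as ambient contractions.

Then $W$ is a Weyl operator, and $L-W$ is given by a formula whose terms have at
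least $s+1$ curvature factors. If $L$ is not the zero operator and every factor
$f$ in $L$ is differentiated, then every factor $f$ in this formula can be taken
to be differentiated as well.
\end{theorem}

Theorem 3 of \cite{a} is the case in which every factor $f$ is differentiated.
The minimum degree of $L$ is then $2s+\kappa$, and the terms of $L-W$ have degree
at least $2s+\kappa+2$, which gives the conclusion stated there.

\section{Proof of Theorem \ref{lift}.}

{\it Outline of the ideas:} We first show that the conformal variation of $L$ in
dimension $N$ is divisible by $N-n$. We then exhibit a conformal change in
dimension $n+m$ that connects the two sides of Theorem \ref{lift}. Lastly we
check that everything is polynomial in $m$.

\subsection{The conformal variation in other dimensions.}\label{var}

Let $L$ be a conformally invariant formula, for now of any weight $-K$. In any
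dimension $N$ put
\[
\dot L_g(f,\phi)=\frac{d}{d\lambda}\Big|_{\lambda=0}
e^{-(\kappa w-K)\lambda\phi}L_{e^{2\lambda\phi}g}(e^{w\lambda\phi}f).
\]
The variation of the Christoffel symbol $\Gamma^l_{ij}$ is
$\delta^l_i\nabla_j\phi+\delta^l_j\nabla_i\phi-g_{ij}\nabla^l\phi$. The variation
of $R$ is $2\phi R$ plus four terms of the form $\pm g\otimes\nabla^{(2)}\phi$.
The terms of $\dot L$ in which $\phi$ is not differentiated cancel, by the choice
of the exponential factor. Every other term contains at most one explicit metric
tensor, which is either absorbed in a contraction or traced to give $N$. Hence
\begin{equation}\label{split}
\dot L=E+(N-n)E',
\end{equation}
where $E$ and $E'$ are formulas of weight $-K$ with one additional factor
$\nabla^{(r)}\phi$, $r\ge1$, and with coefficients independent of $N$. By
hypothesis $E$ vanishes on Riemannian $n$-manifolds.

Take a metric $g_{ij}=\delta_{ij}+O(|x|^2)$ on $\RR^N$. The value of $E$ at the
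origin is an $O(N)$-invariant polynomial in the arrays
\[
G_j=\partial^jg(0)\ \ (j\ge2),\qquad f_j=\partial^jf(0)\ \ (j\ge0),\qquad
\phi_j=\partial^j\phi(0)\ \ (j\ge1).
\]
Here $G_j$ ranges over all of $S^2\RR^N\otimes S^j\RR^N$, and $f_j,\phi_j$ range
over $S^j\RR^N$. The same polynomial computes $E$ in any signature: use normal
coordinates and multiply the timelike ones by $\sqrt{-1}$, which only makes the
arrays complex.

Split this polynomial into {\it components}, homogeneous in each array
separately. Each component is $O(N)$-invariant. We say that it has {\it type}
$(\sigma,c,r)$ if its monomials contain $\sigma$ factors $G_j$, $c$ factors $f_j$
with $j\ge1$, and the factor $\phi_r$. Every monomial has $K$ derivatives in all,
so
\begin{equation}\label{count}
2\sigma+c+r\le K .
\end{equation}

\begin{lemma}\label{formal}
Let $N\ge n$. A component of $E$ of type $(\sigma,c,r)$ vanishes if
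$2\sigma+c<n$, or if $2\sigma+c=n$ and $r=1$.
\end{lemma}

{\it Proof:} Drop the power of the scalar $f_0$ and polarize. This gives an
$O(N)$-invariant multilinear form. It vanishes on arrays supported in $\RR^n$,
because these come from the product of an $n$-manifold with a flat factor.

The space $S^2\RR^N\otimes S^j\RR^N$ is spanned by the tensors
$v^{\otimes2}\otimes\xi^{\otimes j}$, and $S^j\RR^N$ by the tensors
$\xi^{\otimes j}$. So it is enough to evaluate the form on such tensors, which
involves $2\sigma+c+1$ vectors. If $2\sigma+c<n$, an orthogonal map moves all of
them into $\RR^n$, and the value is zero.

If $2\sigma+c=n$ and $r=1$, move all the vectors except $\phi_1$ into $\RR^n$.
The form is linear in $\phi_1$. The part of $\phi_1$ in $\RR^n$ contributes zero
as before. The orthogonal part contributes zero because the reflection in $\RR^n$
reverses it and fixes all the other vectors. $\Box$

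\subsection{Adding $m$ dimensions.}

Fix an extension $(g_\rho,f_\rho)$, a point $x\in M$ and an integer $m\ge2$.
Write the points of $\RR^m$ as $Y=(a,b,y)$ with $y\in\RR^{m-2}$, and put
\[
\eta=-2\,da\,db+|dy|^2,\qquad \rho=-\tfrac12\eta(Y,Y)=ab-\tfrac12|y|^2 .
\]
Near the point $P=(x,(1,0,0))$ of $M\times\RR^m$ consider the metric and the
function
\[
h=g_\rho+\eta,\qquad F=f_\rho .
\]
With $t=1/a$ and $z=y/a$, the functions $(t,\rho,z)$ are coordinates on
$\{a>0\}$, in which $P$ has $t=1$, $\rho=0$, $z=0$. Since
$t\rho=b-|y|^2/(2a)$, we have
\begin{align*}
2\,dt\,d(t\rho)&=a^{-2}\big(-2\,da\,db+2a^{-1}da\,(y\cdot dy)-a^{-2}|y|^2da^2\big),\\
|dz|^2&=a^{-2}\big(|dy|^2-2a^{-1}da\,(y\cdot dy)+a^{-2}|y|^2da^2\big).
\end{align*}
The sum of these is $a^{-2}\eta$. Comparing with (\ref{amb}), we get
\begin{equation}\label{key}
a^{-2}h=\tg+|dz|^2,\qquad a^{-w}F=\tu .
\end{equation}
We join $(h,F)$ to this pair by a conformal path. For $0\le\lambda\le1$ let
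\[
\Omega_\lambda=\frac1{1+\lambda(a-1)},\qquad h_\lambda=\Omega_\lambda^2h,\qquad
F_\lambda=\Omega_\lambda^wF,\qquad
\phi_\lambda=\partial_\lambda\log\Omega_\lambda=(1-a)\Omega_\lambda .
\]
Since $\phi_\lambda(P)=0$, the $\lambda$-derivative of
$L_{h_\lambda}(F_\lambda)(P)$ is $\dot L_{h_\lambda}(F_\lambda,\phi_\lambda)(P)$.
We integrate, using (\ref{split}) with $N=n+m$, and discard the flat factor in
(\ref{key}). The result is
\begin{equation}\label{integrated}
L_{\tg}(\tu)(1,x,0)-L_h(F)(P)=Z(m)+m\,Z'(m),
\end{equation}
where
\[
Z(m)=\int_0^1E_{h_\lambda}(F_\lambda,\phi_\lambda)(P)\,d\lambda,\qquad
Z'(m)=\int_0^1E'_{h_\lambda}(F_\lambda,\phi_\lambda)(P)\,d\lambda .
\]

\subsection{Setting $m=0$.}

\begin{lemma}\label{poly}
The value at $P$ of any formula in $(h_\lambda,F_\lambda,\phi_\lambda)$ is a
polynomial in $m$ and $\lambda$, of degree bounded in terms of the formula. The
polynomial $L_h(F)(P)$ takes the value $L_g(f)(x)$ at $m=0$.
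\end{lemma}

{\it Proof:} Use coordinates $x^i$ on $M$ and the linear coordinates $Y^\alpha$.
Written out in coordinates, a formula is a sum of products of the inverse metric
and of partial derivatives of the metric and the functions. All indices are
summed in pairs, and the coefficients do not depend on the dimension. Split each
summation into its Latin and Greek ranges.

The metric $h_\lambda$ and its inverse are block diagonal. Their Greek blocks are
$\Omega_\lambda^2\eta_{\alpha\beta}$ and $\Omega_\lambda^{-2}\eta^{\alpha\beta}$.
Their Latin blocks, as well as $\Omega_\lambda$, $F_\lambda$ and $\phi_\lambda$,
are functions of $(x,\rho,a,\lambda)$ that do not depend on $m$. Put
$Y_\alpha=\eta_{\alpha\beta}Y^\beta$ and $a_\alpha=\partial_\alpha a$. Then
\[
\partial_\alpha\rho=-Y_\alpha,\qquad \partial_\beta Y_\alpha=\eta_{\alpha\beta},
\qquad \partial_\beta a_\alpha=0 .
\]
By the chain rule, each term at $P$ is therefore a sum of products in which every
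Greek index belongs to one of $\eta_{\alpha\beta}$, $\eta^{\alpha\beta}$,
$Y_\alpha$, $a_\alpha$. The remaining factors are independent of $m$ and, as
$a(P)=1$, polynomial in $\lambda$.

The summations join the Greek factors into closed loops and open chains. A loop
gives $m$. A chain gives one of
\[
\eta^{\alpha\beta}Y_\alpha Y_\beta=0,\qquad \eta^{\alpha\beta}Y_\alpha a_\beta=1,
\qquad \eta^{\alpha\beta}a_\alpha a_\beta=0 .
\]
This proves the first claim. In $L_h(F)$ no $a_\alpha$ occurs, so every product
with a Greek index is zero or divisible by $m$. The products with only Latin
indices make up the coordinate expression of $L_g(f)(x)$. $\Box$

\medskip
By Lemma \ref{poly}, both sides of (\ref{integrated}) are polynomials in $m$.
They agree for all integers $m\ge2$, hence also at $m=0$. We have shown:

\begin{proposition}\label{defect}
For a conformally invariant formula $L$ of any weight, and any extension,
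\[
L_{\tg}(\tu)(1,x,0)-L_g(f)(x)=Z(0).
\]
\end{proposition}

{\it Proof of Theorem \ref{lift}:} If $K\le n+1$, then by (\ref{count}) Lemma
\ref{formal} applies to every component of $E$. So $E$ vanishes in every
dimension $N\ge n$ and every signature. Thus $Z(m)=0$ for all $m\ge2$, and
$Z(0)=0$. $\Box$

\section{Proof of Theorems \ref{complete} and \ref{leading}.}

From now on $(\tg,\tu)$ is chosen as in (A) and (B). The next lemma removes
internal contractions. It is proven in the appendix.

\begin{lemma}\label{traces}
The following hold along $\rho=0$.

(a) A factor $\tn^{(p)}\tu$ with $\tau\ge1$ internal contractions and $p-\tau<k$
is a linear combination of partial contractions of one or more curvature factors
with a factor $\tn^{(j)}\tu$. Here $j\le p-\tau$, and $\tn^{(j)}\tu$ has no
internal contraction.

(b) A factor $\tn^{(q)}\tR$ with $\tau\ge1$ internal contractions and
$q+2-\tau<\nu$ is a linear combination of partial contractions of two or more
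curvature factors.
\end{lemma}

\subsection{Proof of Theorem \ref{complete}.}

By Theorem \ref{lift}, $L$ is a linear combination of ambient contractions of
weight $-K$. By Lemma \ref{traces}(a) and $\beta[L]<k$, we may assume that all
their factors $\tn^{(p)}\tu$ have $p<k$. Then no free coefficient of $f_\rho$
occurs. For odd $n$ the proof is complete.

Let $n$ be even, so that $K\le n$. We check that no free coefficient of $g_\rho$
occurs either (compare \cite[Proposition 9.1]{fg2} and \cite[Section 2]{cy}). In
normal coordinates at $x$, an ambient contraction is a polynomial in the
quantities $\partial_x^jg^{(J)}$ and $\partial_x^jf^{(J)}$. Assign them the grade
$j+2J$. The map $(t,x,\rho)\mapsto(t,\mu x,\mu^2\rho)$ pulls $\tg$ back to $\mu^2$
times another metric of the form (\ref{amb}), whose coefficients are multiplied
by $\mu^{j+2J}$. So every monomial has grade $K$. This remains true after the
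$f^{(J)}$, $J\ge1$, are eliminated by (\ref{lap}).

Hence a coefficient $g^{(J)}$ with $J\ge n/2$ can occur only through $f^\kappa$
times a linear function of $g^{(n/2)}(x)$. By $O(n)$-invariance this function is
a multiple of the trace, which is determined by (A). $\Box$

\medskip
{\it Remark:} Under the additional hypothesis $\gamma[L]<n/2$ of \cite{a}, even
this trace can be avoided, so that no $g^{(J)}$ with $J\ge n/2$ appears at all.
Indeed, after Lemma \ref{traces}(a) every $\tn^{(p)}\tu$ has $p<n/2$, so only
curvature factors could involve $g^{(n/2)}$. A contraction with two or more of
them has no monomial $f^\kappa g^{(n/2)}$, since each of them vanishes when
$g_\rho\equiv\delta$. Suppose there is just one, $\tn^{(q)}\tR$, with $\tau$
internal contractions. Its other $q+4-2\tau$ indices are paired with derivatives
of $\tu$, of which there are at most $n-q-2$. So $q+2-\tau<n/2$. If $\tau=0$, the
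factor involves only $J\le q+2<n/2$. If $\tau\ge1$, Lemma \ref{traces}(b) returns
us to the previous case.

\subsection{Proof of Theorem \ref{leading}.}

The factors of $W$ have $q+2<\nu$ and $p<\min(k,\nu)$. They involve only
$g^{(J)}$ with $J<\nu$ and $f^{(J)}$ with $J<\min(k,\nu)$. So $W$ is a Weyl
operator.

To compare $L$ with $W$, let $g=\delta+\epsilon G$ near $x=0$ in $\RR^n$, where
$G=O(|x|^2)$ and $f$ are arbitrary. In (A) and (B) set the free coefficients
equal to zero, and truncate the series in $\rho$ beyond the finitely many
coefficients that matter. The extension is then smooth in $\epsilon$, and
$g_\rho\equiv\delta$ at $\epsilon=0$. We will show that
\begin{equation}\label{order}
L_g(f)(0)-W_g(f)(0)=O(\epsilon^{s+1}).
\end{equation}

{\it Step 1: At $\epsilon=0$, the metric $h_\lambda$ is flat and $\phi_\lambda$
has zero Hessian for it.} Here $h$ has constant coefficients and $da$ is null.
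With $\Upsilon=\log\Omega_\lambda$ we have $d\Upsilon=-\lambda\Omega_\lambda\,da$
and $d\phi_\lambda=-\Omega_\lambda^2\,da$. Hence
\[
\partial^2\Upsilon=d\Upsilon\otimes d\Upsilon,\qquad
\partial^2\phi_\lambda=d\Upsilon\otimes d\phi_\lambda+d\phi_\lambda\otimes d\Upsilon,
\qquad |d\Upsilon|^2=\langle d\Upsilon,d\phi_\lambda\rangle=0 .
\]
The claim follows from the transformation laws of the curvature and the
connection. Consequently, in normal coordinates for $h_\lambda$ at $P$, the
arrays $G_j$ and $\phi_j$ with $j\ge2$ are $O(\epsilon)$, uniformly in $\lambda$.
By (\ref{key}), every $\tn^{(q)}\tR$ is $O(\epsilon)$ too.

\medskip
{\it Step 2: $Z(0)=O(\epsilon^{s+1})$.} Define the {\it order} of a monomial of
type $(\sigma,c,r)$ to be $\sigma$ if $r=1$, and $\sigma+1$ if $r\ge2$. Thus the
order counts the arrays that are $O(\epsilon)$.

Consider a term of $L$ with $s'$ curvature factors and $\kappa^\sharp$
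differentiated factors $f$. By the variation formulas in subsection \ref{var},
each of its contributions to $E$ either retains $s'$ curvature factors, or has
one of them replaced by $\nabla^{(r)}\phi$ with $r\ge2$. The number of
differentiated factors $f$ does not increase. So all the resulting monomials have
order at least $s'$ and $c\le\kappa^\sharp$.

It follows that every component of $E$ has order at least $s$, and that those of
order $s$ come from $L^s$ and satisfy $2s+c\le n$. They have either $\sigma=s$ and
$r=1$, or $\sigma=s-1$, so they vanish by Lemma \ref{formal}. By Step 1,
$Z(m)=O(\epsilon^{s+1})$ for each integer $m\ge2$. The degree of the polynomial
$Z$ is bounded independently of $\epsilon$, so Lagrange interpolation gives the
same estimate for $Z(0)$.

\medskip
{\it Step 3: Conclusion.} By Lemma \ref{traces}, $L_{\tg}(\tu)(1,0,0)$ differs
from $W_g(f)(0)$ by ambient contractions with at least $s+1$ curvature factors.
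These are $O(\epsilon^{s+1})$. Together with Step 2 and Proposition \ref{defect},
this proves (\ref{order}).

Thus every monomial of the intrinsic operator $L-W$ contains at least $s+1$ of
the arrays $G_j$. In normal coordinates each $G_j$ is a polynomial without
constant term in the tensors $\nabla^{(q)}R$, and $f_j$ is the symmetrization of
$\nabla^{(j)}f$. We substitute these expressions, average over $O(n)$ and apply
the first fundamental theorem. This writes $L-W$ as a formula with at least $s+1$
curvature factors in each term.

Finally, suppose that $L\ne0$, $\kappa\ge1$, and every $f$ in $L$ is
differentiated. Then $L$ is unchanged when a constant is added to $f$, and
conformal invariance gives $L_g(f+\Omega^{-w})=L_g(f)$ for all $\Omega>0$. If
$w\ne0$ we could make $f+\Omega^{-w}$ constant near any point, which would force
$L=0$. So $w=0$. Adding a constant to $f$ now adds the same constant to $\tu$, and
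leaves $W$ unchanged. Hence $L-W$ does not involve $f_0$, and the formula just
obtained contains only differentiated factors $f$. $\Box$

\section{Appendix: Proof of Lemma \ref{traces}.}

From (\ref{amb}) we have $|d\rho|^2_{\tg}=-2\rho/t^2$. Therefore $\tD$, like
$\tn$, lowers the order of vanishing of a tensor along $\rho=0$ by at most one.

\medskip
(a) Consider partial contractions of
$\tn^{(q_1)}\tR\otimes\dots\otimes\tn^{(q_l)}\tR\otimes\tn^{(p')}\tu$, $l\ge0$,
that have $p-2\tau$ free indices and satisfy $D+p'=p$, where $D=\sum(q_i+2)$. The
given factor is one of them. We claim that each is a linear combination of such
partial contractions in which the last factor is $\tn^{(j)}\tD^i\tu$, with no
further internal contraction, and
\begin{equation}\label{reduced}
j\le p-2\tau+D .
\end{equation}

We argue by induction on $p'$. By the Ricci identity, the derivatives of $\tu$
can be reordered modulo terms with smaller $p'$, so we may assume that the last
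factor has the stated form. If (\ref{reduced}) fails, more than $D$ of its $j$
indices are contracted into curvature factors. Then some $\tn^{(q)}\tR$ receives
more than $q+2$ of them. At least three of these meet the four indices of $\tR$,
so two meet an antisymmetric pair. By the Ricci identity again, the term is a
combination of terms with smaller $p'$. This proves the claim.

Adding $j+2i=p-D$ to (\ref{reduced}) gives $i+j\le p-\tau<k$. If $i\ge1$, then
$\tn^{(j)}\tD^i\tu$ arises from $\tD\tu=O(\rho^{k-1})$ by at most $k-2$
applications of $\tn$ and $\tD$, so it vanishes at $\rho=0$. If $i=0$, then
$j\le p-\tau<p$, so $D>0$ and there is a curvature factor.

\medskip
(b) We work modulo terms with two or more curvature factors, so that derivatives
commute. Put $\gamma=q+2-\tau\le\nu-1$. By the second Bianchi identity, one
internal contraction turns $\tn^{(q)}\tR$ into a combination of tensors
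$\tn^{(q)}\widetilde{Ric}$. Consider the remaining $\tau-1$ contractions in one of
these tensors.

If they involve only derivative indices, the tensor is
$\tn^{(q-2\tau+2)}\tD^{\tau-1}\widetilde{Ric}$. It arises from
$\widetilde{Ric}=O(\rho^{\nu-1})$ by $\gamma-1$ applications of $\tn$ and $\tD$.
Otherwise, by the contracted Bianchi identity, it is a multiple of
$\tn^{(q-2\tau+4)}\tD^{\tau-2}\tilde S$. This arises from $\tilde S=O(\rho^\nu)$
by $\gamma$ such applications. In both cases the tensor vanishes at $\rho=0$.
$\Box$

\end{document}
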